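\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Galois scaffolds from a single generator in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group and let $K$ be a local field of
characteristic $p$ whose residue field is perfect. Elder and Keating
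proved that suitable specializations $L/K$ of Saltman's generic
$G$-extension have Galois scaffolds. We give a short, self-contained
proof of their theorem, with the same precision. We show that $G$
moves one generator of $L/K$ approximately by translations, and we
read off both the ramification breaks and the scaffold from this fact.
\end{abstract}

\section{Introduction}

Let $K$ be a local field of characteristic $p$ and let $G$ be a group
of order $p^n$. Saltman \cite{salt} described the $G$-extensions of $K$
by towers of Artin--Schreier equations. In \cite[Theorem~5.1]{EK}
Elder and Keating gave inequalities under which such a tower
$K=K_0\subset\cdots\subset K_n=L$ has prescribed ramification breaks
and a Galois scaffold, in the sense of \cite{bce}, with an explicit
precision. From this they obtained rings of integers which are free
over their associated orders, as well as Hopf orders in $K[G]$. In
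this paper we give a simpler proof of their theorem, which appears
below as Theorem~\ref{main}.

The proof in \cite{EK}, which is the only one we know of, has four
stages. It determines the Galois group using Frattini quotients and
Galois theory of rings. It finds the breaks using Herbrand's theorem
and auxiliary $(C_p\times C_p)$-extensions. It then constructs a
generator of each $K_j$ as a determinant and estimates the Galois
action on all of these generators. Finally it invokes a criterion of
Byott and Elder \cite[Theorem~2.10]{large}, whose proof is a long
induction that follows error terms through products of binomial
coefficients.

We use none of these results. Our starting point is that if $L=K(X)$
and $w\in K$, then $f(X)\mapsto f(X+w)$, for $\deg f<p^n$, is a
$K$-linear operator on $L$, whether or not it is an automorphism. By
Taylor's formula such translations give an \emph{exact} scaffold in
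$\End_K(L)$. If elements of $G$ act on $X$ nearly as translations,
then a congruence in a ring of operators carries this scaffold into
$K[G]$ (Theorem~\ref{criterion}). So the whole scaffold comes from one
element $X$. The same element takes care of the first two stages: its
valuation shows that $[L:K]=p^n$, which forces the Galois group to be
$G$, and the valuations of the $\sigma X-X$ give the breaks.

Several ingredients come from earlier work. Our $X$ is a scalar
multiple of the top determinant of \cite{cyclic,EK}. The idea of
computing its $p^n$th power is from those papers, and the
Artin--Schreier estimate in Proposition~\ref{action} is from
\cite{EK}. The recursion \eqref{Psi} is a logarithmic form of Elder's
recursion \cite{elder,large}. That a scaffold should imitate partial
derivatives is the guiding idea of \cite{bce}. Bases made of products
of additive polynomials go back to Carlitz (see \cite{conrad}), and
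filtering operators by their effect on valuations is basic to
Bondarko's work \cite{bon}. What we add is the comparison with
translation operators, and the shortcuts it allows.

Throughout, $K$ is a local field of characteristic $p$ with perfect
residue field and uniformizer $\pi$, and $\wp(z)=z^p-z$. If $F/K$ is a
finite extension then $v_F$ denotes the valuation with
$v_F(F^\times)=\Z$, extended to $K^{sep}$.

\section{Operators and additive polynomials}

In this section we collect the elementary facts that we need. The
sequences $0<u_1<\cdots<u_n$ and $0<b_1<\cdots<b_n$ will always be
related by
\begin{equation}\label{bu}
b_0=u_0=0,\qquad b_{i+1}-b_i=p^i(u_{i+1}-u_i)\quad(0\le i<n).
\end{equation}
This is the relation between the upper breaks $u_i$ and the lower
breaks $b_i$ of a totally ramified Galois extension of degree $p^n$
with $n$ distinct breaks \cite[IV\,\S3]{serre}. Summing \eqref{bu}
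shows that $b_j>u_j$ for $j\ge2$, and that
\begin{equation}\label{ineq}
p^{n-j}(b_j-b_i)\le p^{n-1}(u_j-u_i)\qquad(0\le i\le j\le n).
\end{equation}
The case $i=0$ gives $b_j\le p^{n-j}b_j\le p^{n-1}u_j$.

Let $L/K$ be totally ramified of degree $p^n$. For
$r\in\Z\cup\{\infty\}$ set
\[\EE_r=\{\phi\in\End_K(L):v_L(\phi z)\ge v_L(z)+r
\text{ for all }z\in L\}.\]
Then $\EE_0$ is a ring, $\EE_r$ is a two-sided ideal of $\EE_0$ for
$r\ge0$, and $\mu\EE_r=\EE_{r+v_L(\mu)}$ for $\mu\in K^\times$. Any
$p^n$ elements of $L^\times$ whose valuations are distinct modulo $p^n$
form a $K$-basis. Membership in $\EE_r$ can be tested on such a basis,
since the nonzero terms of a linear combination have distinct
valuations.

Let $X\in L^\times$ with $p\nmid v_L(X)$. Then $1,X,\dots,X^{p^n-1}$ is
a basis of this kind. For $x\in L$ define $T_x\in\End_K(L)$ by
\[T_x(f(X))=f(x)\qquad(f\in K[Z],\ \deg f<p^n).\]

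\begin{lemma}\label{subst}
Suppose $v_L(x)=v_L(y)=v_L(X)$. Then $T_x-T_y\in\EE_r$ if and only if
$v_L(x-y)\ge v_L(X)+r$.
\end{lemma}

\begin{proof}
We have $(T_x-T_y)X^s=x^s-y^s$. Factoring out $x-y$ shows that this has
valuation at least $v_L(X^s)+v_L(x-y)-v_L(X)$, with equality for $s=1$.
\end{proof}

A $K$-automorphism $\sigma$ of $L$ is equal to $T_{\sigma X}$. Hence the
largest $r$ with $\sigma-1\in\EE_r$ is
\begin{equation}\label{iota}
\iota(\sigma)=v_L(\sigma X-X)-v_L(X).
\end{equation}
In particular $\iota(\sigma)$ does not depend on $X$. Taking $X$ to be a
uniformizer, we see that it is the usual lower ramification number of
$\sigma$.

For a finite additive subgroup $W$ of $K$ set
$P_W(Z)=\prod_{w\in W}(Z-w)$. It is classical that $P_W$ is additive,
that is, a $K$-linear combination of $Z,Z^p,Z^{p^2},\dots,Z^{|W|}$
\cite[\S1.2]{goss}.

\begin{lemma}\label{relation}
Let $\omega_1,\dots,\omega_n\in K^\times$ satisfy
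$v_K(\omega_1)>\cdots>v_K(\omega_n)$. Then there are
$t_1,\dots,t_n\in K^\times$ with $t_1=1$ such that
\begin{alignat*}{2}
t_1\omega_1^{p^k}+\cdots+t_n\omega_n^{p^k}&=0&&(0\le k\le n-2),\\
v_K(t_{i+1}/t_i)&=p^{i-1}v_K(\omega_i/\omega_{i+1})\qquad&&(1\le i<n).
\end{alignat*}
\end{lemma}

\begin{proof}
Take a nonzero solution $(t_i)$ of the $n-1$ linear equations. Fix
$i<n$ and let $W$ be the $\F_p$-span of the $\omega_j$ with
$j\ne i,i+1$. Since $P_W$ is additive of degree $p^{n-2}$, the equations
give
\[t_iP_W(\omega_i)+t_{i+1}P_W(\omega_{i+1})=0.\]
Neither $\omega_i$ nor $\omega_{i+1}$ lies in $W$, so $t_i=0$ if and only
if $t_{i+1}=0$. Hence no $t_i$ vanishes, and we can scale to get
$t_1=1$. Now $-t_{i+1}/t_i=\prod_{w\in W}(\omega_i-w)/(\omega_{i+1}-w)$.
The $p^{i-1}$ factors with $w$ in the span of
$\omega_1,\dots,\omega_{i-1}$ have valuation
$v_K(\omega_i/\omega_{i+1})$. The other factors are units, since for
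them $v_K(w)<v_K(\omega_{i+1})$.
\end{proof}

\section{Scaffolds and translations}

Let $L/K$ be a totally ramified Galois extension of degree $p^n$, with
group $G$, lower breaks $b_1<\cdots<b_n$ prime to $p$, and upper breaks
$u_1<\cdots<u_n$. In this section we build a scaffold for $L/K$ out of
one element of $L$.

For $s\in\{0,\dots,p-1\}^n$ set $\mathfrak b(s)=\sum_js_jp^{n-j}b_j$.
These integers represent each class modulo $p^n$ once. So for $t\in\Z$
there is a unique $s(t)$ with $t\equiv-\mathfrak b(s(t))\pmod{p^n}$.

\begin{definition}[{\cite[Definitions 2.3 and 2.6]{bce}}]\label{scaffold}
Let $1\le\cc\le\infty$. Suppose that $\lambda_t\in L$ ($t\in\Z$) satisfy
$v_L(\lambda_t)=t$ and $\lambda_{t+p^n}/\lambda_t\in K$, and that
$\Psi_1,\dots,\Psi_n\in K[G]$ satisfy $\Psi_i(1)=0$. These data form a
\emph{Galois scaffold with precision $\cc$} if for all $i,t$ there is
$\eta_{it}\in\OO_K^\times$ such that
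\[\Psi_i\lambda_t\equiv\begin{cases}
\eta_{it}\lambda_{t+p^{n-i}b_i}&\text{if }s(t)_i\ge1,\\
0&\text{if }s(t)_i=0,\end{cases}\]
modulo elements of valuation at least $t+p^{n-i}b_i+\cc$.
\end{definition}

We write $\exp Z=\sum_{k=0}^{p-1}Z^k/k!$ and
$\log Z=-\sum_{k=1}^{p-1}(1-Z)^k/k$ for the truncated series. They are
polynomials over $\F_p$, and modulo $Z^p$ they satisfy
$\exp(Z)\exp(-Z)\equiv1$ and $\log(\exp Z)\equiv Z$.

\begin{theorem}\label{criterion}
Let $1\le\cc\le\infty$ and let $X\in L^\times$ with $p\nmid v_L(X)$.
Suppose that for $1\le i\le n$ there are $\sigma_i\in G$ and $w_i\in K$
such that
\begin{equation}\label{near}
v_L(w_i)=v_L(X)+b_i,\qquad
v_L(\sigma_iX-X-w_i)\ge v_L(X)+p^{n-1}u_i+\cc.
\end{equation}
Then $L/K$ has a Galois scaffold with precision $\cc$ such that
$\Psi_i\in K[\langle\sigma_i,\dots,\sigma_n\rangle]$.
\end{theorem}

\begin{proof}
We first construct operators $\partial_i\in\End_K(L)$ which satisfy the
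scaffold relations exactly. Let $W_j$ be the $\F_p$-span of
$w_{j+1},\dots,w_n$, and set
\[E_j(Z)=\frac{P_{W_j}(Z)}{P_{W_j}(w_j)},\qquad X_j=E_j(X),\qquad
\mu_{ij}=E_j(w_i)\in K.\]
Then $\mu_{ii}=1$, and $\mu_{ij}=0$ for $j<i$. All $p^{n-j}$ elements of
$W_j$ have larger valuation than $X,w_1,\dots,w_j$. Therefore
\begin{equation}\label{vals}
v_L(X_j)=-p^{n-j}b_j,\qquad v_L(\mu_{ij})=-p^{n-j}(b_j-b_i)\quad(i\le j).
\end{equation}
For $s\in\{0,\dots,p-1\}^n$ the monomial $\rho_s=\prod_jX_j^{s_j}/s_j!$
has valuation $-\mathfrak b(s)$, so these monomials form a basis of $L$.
Let $\partial_i$ be the $K$-linear map which differentiates them
formally with respect to $X_i$: it lowers $s_i$ by 1 if $s_i\ge1$, and
kills $\rho_s$ if $s_i=0$. The $\partial_i$ commute, $\partial_i^p=0$,
and $\partial_i\in\EE_{p^{n-i}b_i}$. Let $\lambda_t$ be the element of
the form $\pi^m\rho_{s(t)}$ with valuation $t$. Then
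\begin{equation}\label{exact}
\partial_i\lambda_t=\begin{cases}
\lambda_{t+p^{n-i}b_i}&\text{if }s(t)_i\ge1,\\
0&\text{if }s(t)_i=0.\end{cases}
\end{equation}

Next we express $\partial_i$ in terms of translations. The polynomial
$\prod_jE_j(Z)^{s_j}$ has degree less than $p^n$, and each $E_j$ is
additive. Hence $T_{X+w_i}\rho_s=\prod_j(X_j+\mu_{ij})^{s_j}/s_j!$. By
the binomial theorem this says that
$T_{X+w_i}=\prod_{j\ge i}\exp(\mu_{ij}\partial_j)$. Solving for
$\partial_i$ we get
\begin{equation}\label{del}
\partial_i=\log\Bigl(T_{X+w_i}\prod_{j>i}\exp(-\mu_{ij}\partial_j)\Bigr).
\end{equation}
Define $\Psi_n,\Psi_{n-1},\dots,\Psi_1$ by the same formula with
$\sigma_i$ in place of $T_{X+w_i}$, taking the factors in any fixed
order:
\begin{equation}\label{Psi}
\Psi_i=\log\Bigl(\sigma_i\prod_{j>i}\exp(-\mu_{ij}\Psi_j)\Bigr).
\end{equation}
Inductively, $\Psi_i\in K[\langle\sigma_i,\dots,\sigma_n\rangle]$ and
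$\Psi_i(1)=0$.

Set $r_i=p^{n-1}u_i+\cc$. We show by descending induction that
$\Psi_i-\partial_i\in\EE_{r_i}$. We have $\sigma_i\in\EE_0$, and
$\sigma_i-T_{X+w_i}\in\EE_{r_i}$ by \eqref{near} and Lemma~\ref{subst}.
For $j>i$ we have $\mu_{ij}\partial_j\in\EE_{p^{n-j}b_i}\subset\EE_0$ by
\eqref{vals}, while the inductive hypothesis and \eqref{ineq} give
\[\mu_{ij}\Psi_j-\mu_{ij}\partial_j\in\EE_{r_j-p^{n-j}(b_j-b_i)}
\subset\EE_{r_i}.\]
Thus \eqref{del} and \eqref{Psi} are values of one noncommutative
polynomial over $\F_p$, at arguments in the ring $\EE_0$ which are
congruent modulo the ideal $\EE_{r_i}$. Hence
$\Psi_i-\partial_i\in\EE_{r_i}$. Since $r_i\ge p^{n-i}b_i+\cc$ by
\eqref{ineq}, the theorem follows from \eqref{exact}.
\end{proof}

\begin{remark}
After scaling $X$, condition \eqref{near} is the case $j=n$ of
Assumption~2.9 of \cite{large}. That assumption constrains a generator
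of every field $K_j$ in a tower from $K$ to $L$. So in characteristic
$p$, when the breaks are distinct, the conditions with $j<n$ are not
needed to get a scaffold.
\end{remark}

\section{Generators and breaks of $G$-extensions}\label{towers}

Let $G$ be a group of order $p^n$ with a chain of normal subgroups
$G=G_{(0)}>\cdots>G_{(n)}=\{1\}$, so that $|G_{(i)}|=p^{n-i}$. Following
\cite{EK} we call $G$ a \emph{$p$-filtered group}, and we write
$\Sigma_G$ for the set of $i$ such that $G/G_{(i)}\to G/G_{(i-1)}$
splits. Note that $1\in\Sigma_G$. In this section we find an element $X$
satisfying \eqref{near} in the $G$-extensions considered in \cite{EK}.

\begin{definition}\label{system}
A \emph{Saltman system} for $G$ consists of polynomials
$D_i\in\F_p[Y_1,\dots,Y_{i-1}]$ for $1\le i\le n$, with $D_i=0$ for
$i\in\Sigma_G$, and an action of $G$ on the ring $\F_p[Y_1,\dots,Y_n]$.
For each $i$ we require that $G$ fix $\wp(Y_i)-D_i$, and that $G$
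preserve $\F_p[Y_1,\dots,Y_i]$ and act on it with kernel $G_{(i)}$.
\end{definition}

These are among the properties which specify the polynomials $D_i$ in
the statement of \cite[Theorem~5.1]{EK}. An element
$\sigma\in G_{(i-1)}\smallsetminus G_{(i)}$ fixes $D_i$, and hence
$\wp(Y_i)$, but it does not fix $Y_i$. Therefore
\begin{equation}\label{step}
(\sigma-1)Y_i\in\F_p^\times\qquad
(\sigma\in G_{(i-1)}\smallsetminus G_{(i)}).
\end{equation}

\begin{remark}\label{exist}
The system is part of the data of the theorem, but we recall Saltman's
argument \cite{salt} that one exists. Suppose $H=G/G_{(i-1)}$ acts as
required on $S=\F_p[Y_1,\dots,Y_{i-1}]$. By \eqref{step} the element
$\prod_{j<i}(-Y_j^{p-1})$ has trace 1, so $H^1(H,S)=H^2(H,S)=0$. Describe
the central extension $G/G_{(i)}$ as $\F_p\times H$ with multiplication
twisted by a normalized 2-cocycle $c$. We can solve
$c(\sigma,\tau)=f_\sigma+\sigma f_\tau-f_{\sigma\tau}$ and then
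$\wp(f_\sigma)=(\sigma-1)D_i$ in $S$, taking everything to be 0 if
$i\in\Sigma_G$. Now let $(z,\sigma)$ send $Y_i$ to $Y_i+f_\sigma+z$.
\end{remark}

Fix a Saltman system and $a,\omega_1,\dots,\omega_n\in K^\times$. Set
$a_i=a\omega_i^{p^{n-1}}$ and $u_i=-v_K(a_i)$, and define $b_i$ by
\eqref{bu}. Choose $\alpha_i\in K^{sep}$ successively so that
\begin{equation}\label{tower}
\wp(\alpha_i)=a_i+d_i,\qquad d_i=D_i(\alpha_1,\dots,\alpha_{i-1}),
\end{equation}
and set $K_i=K(\alpha_1,\dots,\alpha_i)$ and $L=K_n$. For
$h\notin\Sigma_G$ define the integer
\begin{equation}\label{ch}
\cc_h=b_h-p^{n-1}u_{h-1}+\min\{0,\;p^{n-1}v_K(d_h)+p^{n-h}b_{h-1}\},
\end{equation}
and let $\cc$ be the least $\cc_h$, or $\infty$ if there are none. For
the rest of the section we assume
\begin{equation}\label{hyp}
0<u_1<\cdots<u_n,\qquad p\nmid u_1,\qquad\cc\ge1.
\end{equation}
For $1\le j<n$ these assumptions pass to $K_j/K$, with $G/G_{(j)}$ in
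place of $G$ and $\omega_i^{p^{n-j}}$ in place of $\omega_i$. Indeed,
replacing $n$ by $j$ divides the positive number $b_h-\cc_h$ by
$p^{n-j}$.

Let $t_1,\dots,t_n$ be given by Lemma~\ref{relation}, and set
\[X=t_1\alpha_1+\cdots+t_n\alpha_n.\]
Since $v_K(\omega_i/\omega_{i+1})=p^{1-n}(u_{i+1}-u_i)$, that lemma and
\eqref{bu} give
\begin{equation}\label{vt}
p^nv_K(t_i)=b_i-b_1.
\end{equation}

\begin{prop}\label{gen}
The extension $L/K$ is totally ramified of degree $p^n$. We have
$v_L(X)=-b_1$, and $v_K(\alpha_i)=-u_i/p$ for $1\le i\le n$.
\end{prop}

\begin{proof}
We have $p^{n-1}v_K(d_i)>-b_i$ for all $i$. This is trivial for
$i\in\Sigma_G$, and otherwise it follows from $\cc_i>0$ and
$p^{n-i}b_{i-1}\le p^{n-1}u_{i-1}$. In particular $v_K(d_i)>-u_i$, so
$v_K(\alpha_i)=-u_i/p$.

By \eqref{tower} we have
$\alpha_i^{p^n}=\alpha_i+\sum_{k=0}^{n-1}(a_i^{p^k}+d_i^{p^k})$. For
$1\le k\le n-1$ the choice of the $t_i$ gives
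$\sum_it_i^{p^n}a_i^{p^k}
=a^{p^k}\bigl(\sum_it_i\omega_i^{p^{k-1}}\bigr)^{p^n}=0$. Hence
\[X^{p^n}=\sum_{i=1}^nt_i^{p^n}
\Bigl(a_i+\alpha_i+\sum_{k=0}^{n-1}d_i^{p^k}\Bigr).\]
Every term in the $i$th parenthesis has $K$-valuation greater than
$-b_i$, except for $a_1$, which has valuation $-b_1$. So \eqref{vt}
gives $v_K(X)=-b_1/p^n$. Since $p\nmid b_1$ and $[L:K]\le p^n$, the
proposition follows.
\end{proof}

\begin{cor}\label{group}
The substitution $Y_i\mapsto\alpha_i$ induces an action of $G$ on $L$
which identifies $G_{(i)}$ with $\Gal(L/K_i)$ for $0\le i\le n$.
\end{cor}

\begin{proof}
The group $G$ acts on the $K$-algebra
\[K[Y_1,\dots,Y_n]/(\wp(Y_i)-D_i-a_i:1\le i\le n).\]
This algebra has dimension $p^n$ and maps onto $L$, so it is isomorphic
to $L$. The action is faithful by \eqref{step}. Finally, $G_{(i)}$ fixes
$K_i$ and $|G_{(i)}|=p^{n-i}=[L:K_i]$.
\end{proof}

\begin{prop}\label{action}
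Let $1\le i\le n$ and let $\sigma_i$ be any element of
$G_{(i-1)}\smallsetminus G_{(i)}$. Then \eqref{near} holds for some
$w_i\in K$, and $\iota(\sigma_i)=b_i$.
\end{prop}

\begin{proof}
We use induction on $n$. Set $y_h=(\sigma_i-1)\alpha_h$. Then
$\sigma_iX-X=\sum_{h\ge i}t_hy_h$, and $v_L(t_h)=v_L(X)+b_h$ by
\eqref{vt}. We have $y_i\in\F_p^\times$ by \eqref{step}. Since
$\wp(y_h)=(\sigma_i-1)d_h$, we also have $y_h\in\F_p$ for
$h\in\Sigma_G$. Let $w_i$ be the sum of the terms $t_hy_h$ with $h=i$ or
$h\in\Sigma_G$. Then $w_i\in K$ and $v_L(w_i)=v_L(X)+b_i$.

The remaining terms have $h>i$ and $h\notin\Sigma_G$; there are none if
$n=1$. By the inductive hypothesis for $K_{h-1}/K$, the restriction of
$\sigma_i$ to $K_{h-1}$ has ramification number $b_i$. As
$d_h\in K_{h-1}$, this gives $v_K(\wp(y_h))\ge v_K(d_h)+p^{1-h}b_i$.
Either $v_L(y_h)\ge0$ or $v_L(y_h)=p^{n-1}v_K(\wp(y_h))$. Using
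\eqref{ch} and then \eqref{ineq} we get
\begin{align*}
v_L(t_hy_h)-v_L(X)&\ge b_h+\min\{0,\;p^{n-1}v_K(d_h)+p^{n-h}b_i\}\\
&\ge\cc_h+p^{n-1}u_{h-1}-p^{n-h}(b_{h-1}-b_i)\\
&\ge\cc+p^{n-1}u_i.
\end{align*}
This proves \eqref{near}. Since $\cc+p^{n-1}u_i>b_i$, formula
\eqref{iota} now gives $\iota(\sigma_i)=b_i$.
\end{proof}

\section{Scaffolds for $G$-extensions}

In this section we combine the preceding results to obtain the theorem
of Elder and Keating.

\begin{theorem}[{\cite[Theorem~5.1]{EK}}]\label{main}
Let $G$ be a $p$-filtered group of order $p^n$ with a Saltman system
$D_1,\dots,D_n$. Let $a,\omega_1,\dots,\omega_n\in K^\times$, put
$a_i=a\omega_i^{p^{n-1}}$ and $u_i=-v_K(a_i)$, and suppose that
$0<u_1<\cdots<u_n$ and $p\nmid u_1$. Define $b_i$ by \eqref{bu} and
$\alpha_i,d_i$ by \eqref{tower}, and put
$K_i=K(\alpha_1,\dots,\alpha_i)$. Suppose that every $i\notin\Sigma_G$
satisfies
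\begin{align}
b_i&>-p^{n-1}v_K(d_i)-p^{n-i}b_{i-1}+p^{n-1}u_{i-1},\label{one}\\
b_i&>p^{n-1}u_{i-1}.\label{two}
\end{align}
Let $\cc$ be the smallest difference between the two sides of any of
these inequalities, with $\cc=\infty$ if $\Sigma_G=\{1,\dots,n\}$. Then:
\begin{enumerate}[(a)]
\item $K_n/K$ is totally ramified and Galois, and some isomorphism
$\Gal(K_n/K)\cong G$ carries $\Gal(K_n/K_i)$ onto $G_{(i)}$ for all $i$.
\item The lower breaks of $K_n/K$ are $b_1,\dots,b_n$, the upper breaks
are $u_1,\dots,u_n$, and $v_K(\alpha_i)=-u_i/p$ for $1\le i\le n$.
\item The groups $\Gal(K_n/K_i)$, $0\le i\le n$, are exactly the
ramification subgroups.
\item $K_n/K$ has a Galois scaffold with precision $\cc$ such that
$\Psi_i\in K[G_{(i-1)}]$ for $1\le i\le n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our wording differs from that of the arXiv version of \cite{EK} in two
places. First, the hypothesis there is $p\nmid v_K(a)$. For $n\ge2$ this
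is equivalent to $p\nmid u_1$. For $n=1$ it must be read as
$p\nmid u_1$, since otherwise (b) can fail. Second, (d) is printed there
with $G_{(n-i)}$ in place of $G_{(i-1)}$, which amounts to listing the
operators in reverse order. In the numbering of
Definition~\ref{scaffold}, the operator $\Psi_i$ of \cite{EK} is built
from $\Gal(K_n/K_{i-1})=G_{(i-1)}$, as ours is.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
The smaller of the differences in \eqref{one} and \eqref{two} is the
integer $\cc_i$ of \eqref{ch}, so \eqref{hyp} holds.
Proposition~\ref{gen} and Corollary~\ref{group} give (a) and the
valuations of the $\alpha_i$. By Proposition~\ref{action} every element
of $G_{(i-1)}\smallsetminus G_{(i)}$ has ramification number $b_i$, which
gives (c) and the rest of (b). The same proposition verifies
\eqref{near} for any choice of
$\sigma_i\in G_{(i-1)}\smallsetminus G_{(i)}$. So (d) follows from
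Theorem~\ref{criterion}.
\end{proof}

\begin{cor}
Let $G$ be a nontrivial finite $p$-group and let $N\ge1$. Then $K$ has a
totally ramified $G$-extension with a Galois scaffold of precision at
least $N$.
\end{cor}

\begin{proof}
Filter $G$ by a chief series and take a Saltman system
(Remark~\ref{exist}). Put $a=\pi^{-1}$ and $\omega_1=1$, and choose
$\omega_2,\dots,\omega_n$ in turn. The number $b_h-\cc_h$ is fixed before
$\omega_h$ is chosen, and $b_h\to\infty$ as $v_K(\omega_h)\to-\infty$.
\end{proof}

\begin{remark}
The proof gives slightly more than Theorem~\ref{main}. The conclusions
still hold if $a_i=a\omega_i^{p^{n-1}}+\delta_i$, where $\delta_i\in K$
and $p^{n-1}v_K(\delta_i)>-b_i$. Indeed, this condition passes to
$K_j/K$ and implies $v_K(a\omega_i^{p^{n-1}})=-u_i$. In the proof of
Proposition~\ref{gen} we move $\delta_i$ from $a_i$ to $d_i$, and nothing
else changes. Such error terms are allowed for cyclic groups in
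\cite{cyclic}, but they are not covered by \cite[Theorem~5.1]{EK}.
\end{remark}

\section{A dihedral example}

Let $p=2$ and let $G=\langle\sigma,\tau\rangle$ be dihedral of order 8,
with $\sigma$ of order 4. Filter $G$ by
$G_{(1)}=\langle\sigma^2,\tau\rangle$ and
$G_{(2)}=\langle\sigma^2\rangle$. As in \cite[\S6]{EK}, a Saltman system
is given by $D_1=D_2=0$, $D_3=\wp(Y_1)(Y_1+Y_2)$, and
\begin{align*}
\sigma(Y_1,Y_2,Y_3)&=(Y_1+1,\,Y_2,\,Y_3+Y_1),\\
\tau(Y_1,Y_2,Y_3)&=(Y_1,\,Y_2+1,\,Y_3+Y_1).
\end{align*}
Take $a=\pi^{-1}$ and
$(\omega_1,\omega_2,\omega_3)=(1,\pi^{-1},\pi^{-3})$. Then
$(u_i)=(1,5,13)$, $(b_i)=(1,9,41)$ and $v_K(d_3)=-7/2$, so
Theorem~\ref{main} applies with $\cc=16$. Here
$X=\alpha_1+t_2\alpha_2+t_3\alpha_3$, with
$t_2=(\pi+\pi^2+\pi^3)/(1+\pi)$ and $t_3=\pi^5/(1+\pi)$. We find
\[\sigma X-X=1+t_3\alpha_1,\qquad\tau X-X=t_2+t_3\alpha_1,\qquad
\sigma^2X-X=t_3.\]
Since $v_L(X)=-1$ and $v_L(t_3\alpha_1)=36$, condition \eqref{near} holds
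for $(w_1,w_2,w_3)=(1,t_2,t_3)$, even with $\cc=17$. The operators
\eqref{Psi} are
\begin{align*}
\Psi_3&=\sigma^2-1,\qquad
\Psi_2=\tau\Bigl(1+\frac{t_2}{t_3}\Psi_3\Bigr)-1,\\
\Psi_1&=\sigma\Bigl(1+\frac{1+t_3}{t_2^2+t_2t_3}\Psi_2\Bigr)
\Bigl(1+\frac1{t_3}\Psi_3\Bigr)-1.
\end{align*}

\end{document}
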